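\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{On contact surgery and stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etnyre proved that two Legendrian knots have contactomorphic $+1$-contact surgeries if they become isotopic after equally many stabilizations of one sign. This note gives an elementary proof. A single formula for the contact form on the surgery torus replaces the basic slices, open books and transverse surgeries of earlier arguments.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to explain, by a direct computation, why $+1$-contact surgery forgets so much about a Legendrian knot. Ding and Geiges \cite{DG04} showed that every closed contact 3-manifold comes from the standard $S^3$ by $\pm1$-contact surgeries, so one would like to know when different knots give the same result. Etnyre found the following criterion.

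\begin{thm}[Etnyre \cite{Et08}]\label{main}
Let $L_0$ and $L_1$ be oriented Legendrian knots in a contact 3-manifold $(M,\xi)$. Assume that $S^n_\pm(L_0)$ and $S^n_\pm(L_1)$ are Legendrian isotopic, for some $n\geq0$ and one choice of sign. Then $M_+(L_0)$ and $M_+(L_1)$ are contactomorphic.
\end{thm}

Here $S_\pm$ is positive or negative stabilization, and $M_+(L)$ is the result of $+1$-contact surgery on $L$. As usual $\xi$ is co-oriented. We do not assume that $M$ is closed, that $\xi$ is tight, or that the knots are null-homologous.

The proof in \cite{Et08} matches continued fraction blocks and signs of bypasses, using Honda's classification of tight structures on thickened tori and solid tori \cite{Ho00}. Lisca and Stipsicz \cite[Section~2]{LS11} deduce the theorem from a comparison of contact $m$-surgery on $L$ with contact $(m+1)$-surgery on $S_-(L)$. They prove this comparison once with open books and the lantern relation, and again with Honda's classification.

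The shortest earlier route we know, and the closest to ours, is due to Conway \cite[Proposition~2.11]{Co19}; see Baldwin and Etnyre \cite{BE13} for its $-1$ counterpart. Conway identifies $+1$-contact surgery with an inadmissible transverse surgery on a push-off. To define the latter, one compactifies the knot complement, attaches a thickened torus and makes a contact cut, and one must know that the result is independent of choices. To compare the two surgeries, one perturbs the boundary of a neighborhood of a transverse knot to a convex torus, identifies the result with a standard Legendrian neighborhood, and checks that the surgered solid torus is tight. Theorem~\ref{main} then follows because stabilizations of one sign preserve the push-off \cite{EFM01}.

We keep two ideas from Conway's argument: the surgery should be concentrated near a transverse knot, and a surgery torus can be recognized by its tightness. However, we need no second kind of surgery, no second local model, and hence no comparison between them. In the usual Legendrian neighborhood we just make the substitution
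\[
dz-y\,dx\quad\longrightarrow\quad dz-y\,(dx+g\,dz),
\]
where $\partial g/\partial y$ is a non-negative bump function of $(y,z)$ with integral $2\pi$. This is $+1$-contact surgery wherever the bump is placed and however narrow it is. The classification of tight structures enters only through the fact that $M_+(L)$ is well defined.

Section~\ref{background} fixes conventions, and Section~\ref{proof} contains the proof. In Section~\ref{further} we note that the same formula handles $1/k$-surgery, and see where it breaks down for $-1$-surgery.

\section{Contact surgery and conventions}\label{background}

Let $S^1=\R/2\pi\Z$. Give $S^1\times\R^2$ the coordinates $(x,y,z)$ and the contact form
\[
\alpha=dz-y\,dx,\qquad \alpha\wedge d\alpha=dx\wedge dy\wedge dz.
\]
Let $D$ be the closed disk of radius $3$ about the origin of the $(y,z)$-plane, and put $N=S^1\times D$. Its core $C$ is Legendrian, and we orient it by $\partial_x$. The dilations $\delta_s(x,y,z)=(x,sy,sz)$, $s>0$, are contactomorphisms. So the radius of $D$ is immaterial, and $\partial N$ is convex with dividing set $\{z=0\}$. The longitude $\lambda=S^1\times\{pt\}$ gives the contact framing of $C$. The positive meridian is $\mu=\{pt\}\times\partial D$, oriented counterclockwise.

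All contact embeddings below preserve co-orientations. Every oriented Legendrian knot $L\subset M$ has a \emph{standard neighborhood}, given by a contact embedding $f\colon N\to M$ that takes $C$ to $L$ as oriented knots \cite[Section~2.5]{Ge08}. The stabilization $S^n_+(L)$ is $f(K)$, where the front of $K\subset N$ in the $(x,z)$-annulus is obtained from that of $C$ by inserting $n$ downward zigzags. Upward zigzags give $S^n_-(L)$.

To form $M_+(L)$, remove $f(\Int N)$ and glue in a solid torus with meridian $f(\mu+\lambda)$, carrying any tight contact structure that extends $\xi$. This is the definition used in \cite{Et08}. The tight extension is unique \cite{Ka97,Ho00}, and the result does not depend on $f$ \cite[Section~3]{DG01} or on the orientation of $L$.

We use three standard facts.

\begin{enumerate}
\item[(A)] The standard contact structure on $\R^3$ is tight \cite{Be83}.
\item[(B)] An isotopy of parametrized Legendrian knots, or of parametrized transverse knots, in the interior of a contact 3-manifold extends to a contact isotopy with compact support in the interior \cite[Section~2.6]{Ge08}.
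\item[(C)] Let $f_0,f_1$ be contact embeddings into $M$ of a neighborhood of an oriented Legendrian knot $K$. If $f_0(K)$ and $f_1(K)$ are Legendrian isotopic, then there is a contactomorphism $\phi$ of $M$ with $\phi f_0=f_1$ near $K$.
\end{enumerate}

Fact (C) is the uniqueness of standard neighborhoods. Since we want it for maps and not only for their images, we recall the usual rescaling argument. By (B) we may assume that $f_0=f_1$ on $K$. In a standard neighborhood of $f_0(K)$, the map $h=f_1f_0^{-1}$ is then a contact germ fixing $C$ pointwise. The contact germs $\delta_s^{-1}h\delta_s$ extend smoothly to $s=0$, where the map preserves $x$ and is linear in $(y,z)$. Such a contact map has the form $(x,\,ay+a'z,\,az)$ with $a=a(x)>0$. Deforming $a$ linearly to $1$ completes a path of contact germs fixing $C$ from $h$ to the identity. Cutting off the contact Hamiltonian of the reversed path gives $\phi$.

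\section{Proof of Theorem~\ref{main}}\label{proof}

We first show that the surgery can be confined to an arbitrarily thin tube about any circle $S^1\times\{p\}$ in $\Int N$.

\begin{lem}\label{bump}
Let $\Delta\subset\Int D$ be a closed round disk. There is a tight contact structure $\ker\beta$ on $S^1\times D$, and a diffeomorphism $\Phi$ of a neighborhood of $S^1\times(D\setminus\Int\Delta)$ preserving each circle $S^1\times\{p\}$, such that $\Phi^*\alpha=\beta$ and $\Phi_*\mu=\mu+\lambda$.
\end{lem}

\begin{proof}
Choose a smooth function $\rho(y,z)\geq0$ with integral $2\pi$, supported in a smaller concentric disk $\Delta'$. Set
\[
g(y,z)=\int_{-\infty}^y\rho(s,z)\,ds,\qquad \beta=dz-y\,(dx+g\,dz).
\]
We have $d(g\,dz)=\rho\,dy\wedge dz$. Thus on $\R^2\setminus\Delta'$ the form $g\,dz$ is closed with period $2\pi$, so it equals $dG$ for a map $G\colon\R^2\setminus\Delta'\to S^1$ of degree one on $\partial D$. The map
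\[
\Phi(x,y,z)=(x+G(y,z),\,y,\,z)
\]
therefore satisfies $\Phi^*\alpha=\beta$ and $\Phi_*\mu=\mu+\lambda$.

The vector $(1-yg,\,y)$ never vanishes. Write it as $R(\cos\theta,\sin\theta)$, with $R>0$ and $\theta$ smooth real functions on $\R^2$. Then
\begin{equation}\label{key}
\begin{gathered}
\beta=R\,(\cos\theta\,dz-\sin\theta\,dx),\\
R^2\,\frac{\partial\theta}{\partial y}=(1-yg)+y(g+y\rho)=1+y^2\rho>0.
\end{gathered}
\end{equation}
Hence $(x,\theta,z)$ are global coordinates on the universal cover $\R\times D$. So are $(\theta,Y,Z)$, where $Y=-z\sin\theta-x\cos\theta$ and $Z=z\cos\theta-x\sin\theta$. In these coordinates $\beta=R\,(dZ-Y\,d\theta)$. Thus $\beta$ is a contact form, and the universal cover embeds in the standard $\R^3$. An overtwisted disk would lift to the cover, so $\ker\beta$ is tight by (A).
\end{proof}

Next we move such a circle close to the stabilized knot. This is an explicit form of the familiar fact that stabilizations of one sign preserve a transverse push-off \cite{EFM01}.

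\begin{lem}\label{zigzag}
For each $n\geq1$ there is an isotopy of knots $K_r\subset\Int N$, $0\leq r\leq1$, from $K_0=S^1\times\{(1,0)\}$ to $K_1=S^n_+(C)$, such that $K_r$ is transverse for $r<1$.
\end{lem}

\begin{proof}
For $t\in S^1$ write $c=\cos nt$ and $s=\sin nt$, and set
\[
K_r(t)=\Bigl(t+\frac{2rs}{n},\ \ 1-rc,\ \ \frac{rs(1-c)}{n}\Bigr).
\]
These curves lie in $\Int N$, since $|y|,|z|\leq2$. They are immersed, since $x'=1+2rc$ and $y'=rns$ vanish together only if $r=\frac12$ and $c=-1$, where $z'=r(1-c)(1+2c)\neq0$. They are also embedded. This is clear for $r=0$; for $r>0$ the pair $(y,z)$ determines $(c,s)$, and then $x$ determines $t$. Moreover
\[
\alpha(K_r')=r(1-c)(1+2c)-(1-rc)(1+2rc)=-(1-r)(1+2rc^2).
\]
So $K_r$ is transverse for $r<1$, and $K_1$ is Legendrian.

The front of $K_1$ consists of $n$ consecutive translates of one arc. This arc begins and ends tangent to $\{z=0\}$, and runs right, left and right again, with cusps at the two points where $c=-\frac12$. Along it $\frac32x-z$ is strictly increasing, having derivative $\frac12(1+2c)^2$. Thus, of two points of the arc on the same vertical line, the later one is lower. The arc is therefore a downward zigzag.
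\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $n=0$ follows from (B), so let $n\geq1$. Reversing the orientations of both knots exchanges $S_+$ and $S_-$, so we may assume that the sign is positive.

Let $f_i\colon N\to M$ be a standard neighborhood of $L_i$. The knots $f_i(K_1)=S^n_+(L_i)$ are Legendrian isotopic. Applying a contactomorphism of $M$ to $L_0$ and $f_0$ does not change $M_+(L_0)$, so by (C) we may assume that $f_0=f_1$ on an open neighborhood $P$ of $K_1$.

Choose $r<1$ with $K_r\subset P$. By Lemma~\ref{zigzag} and (B), some contactomorphism $\psi$ of $N$, equal to the identity near $\partial N$, takes $K_0$ to $K_r$. Choose a disk $\Delta$ about $(1,0)$ so small that $\psi(S^1\times\Delta)\subset P$. The contact embeddings $e_i=f_i\psi$ have the same images as the $f_i$, and
\[
e_i=f_i\ \text{ near }\partial N,\qquad\qquad e_0=e_1\ \text{ near }S^1\times\Delta.
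\]

Take $\beta$ and $\Phi$ from Lemma~\ref{bump} for this $\Delta$. By the first equality and the definition of contact surgery,
\[
M_+(L_i)=\bigl(M\setminus e_i(\Int N)\bigr)\cup_{e_i\Phi}\bigl(S^1\times D,\ker\beta\bigr).
\]
The gluing map $e_i\Phi$ is a contactomorphism from all of $S^1\times(D\setminus\Int\Delta)$ onto $e_i(N)\setminus e_i(S^1\times\Int\Delta)$. Moving this piece from the second term to the first gives
\[
M_+(L_i)=\bigl(M\setminus e_i(S^1\times\Int\Delta)\bigr)\cup_{e_i\Phi}\bigl(S^1\times\Delta,\ker\beta\bigr).
\]
Since $e_0=e_1$ near $S^1\times\Delta$, the right hand side is the same contact manifold for $i=0$ and $i=1$.
\end{proof}

\section{A corollary and further discussion}\label{further}

The form $dx+g\,dz$ is a connection on the circle bundle $S^1\times D\to D$, with curvature $\rho\,dy\wedge dz$. So Lemma~\ref{bump} says that $+1$-contact surgery adds one unit of curvature, which can be placed anywhere in the base. The description of circle-invariant contact forms by connections is classical: see Lutz \cite{Lu77}, and Ding and Geiges \cite{DG12}, whose Lemma~3.1 includes the contact condition $1+y^2\rho>0$ as a special case.

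Adding $k$ units of curvature gives the following extension, which can also be deduced from \cite[Corollary~1.3]{Co19}.

\begin{cor}
Under the hypothesis of Theorem~\ref{main}, the contact $1/k$-surgeries on $L_0$ and $L_1$ are contactomorphic for every integer $k\geq1$.
\end{cor}

\begin{proof}
Contact $1/k$-surgery is defined as in Section~\ref{background} with meridian $\mu+k\lambda$, and is again independent of choices \cite[Section~3]{DG01}. In Lemma~\ref{bump} take $\rho$ with integral $2\pi k$. Then $G$ has degree $k$ and $\Phi_*\mu=\mu+k\lambda$. The rest of the proof is unchanged.
\end{proof}

\begin{rem}
The sign of the surgery was used only in the inequality in \eqref{key}. For $-1$-surgery we would need $\int\rho=-2\pi$ while keeping $1+y^2\rho>0$. This forces $\int_\Delta y^{-2}\,dy\,dz>2\pi$, which fails for small disks about $(1,0)$. The hypothesis that all stabilizations have the same sign was used only through Lemma~\ref{zigzag}.
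\end{rem}

\end{document}
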